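# Degrees of Freedom and Secure Degrees of Freedom of the $K$-User MISO Broadcast Channel with Arbitrary Alternating CSIT

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the $K$-user multiple-input single-output (MISO) broadcast channel in which the channel state information at the transmitter (CSIT) from each user is, in each slot, perfect ($\mathsf P$), delayed ($\mathsf D$) or absent ($\mathsf N$). The $3^K$ joint states occur for arbitrary fractions of time, with no symmetry assumption. We give an explicit convex region that determines the degrees of freedom (d.o.f.) region within a factor of $3$, for every $K$ and every state distribution. As the amount of feedback grows, this region becomes asymptotically exact, uniformly over all distributions, even if each message must be hidden from all other receivers together. We also find the exact trade-off between feedback, d.o.f. and secrecy in the limit of many users. With delayed feedback alone, $x\ge1$ d.o.f. require $x\ln x$ channel reports per slot, and secrecy from each individual receiver costs exactly one more report per slot.

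The technical contributions are a) an alignment scheme, based on polynomial interpolation, that can be iterated and can use any set of channel reports; and b) a converse for arbitrary codes that combines a single virtual receiver with random user weights.

## 1 Introduction

Both the throughput and the confidentiality of a multi-antenna downlink depend on channel feedback. With $K$ single-antenna users and at least $K$ transmit antennas, the sum d.o.f. is $K$ under perfect CSIT and $1$ under no CSIT. Under delayed CSIT it is $K/(1+\frac12+\dots+\frac1K)$ [2]. In a real network, feedback differs between users and changes over time. The alternating CSIT model of [3] captures both effects.

For two users this model is well understood. For symmetric state distributions, [3] found the d.o.f. region, and Mukherjee, Tandon and Ulukus [1] found the secure d.o.f. (s.d.o.f.) region. As [1] points out, heterogeneous CSIT with more users is largely open even without secrecy.

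The known $K$-user results cover special cases. Reference [4] finds the perfect CSIT needed for full d.o.f. References [5], [6] give outer bounds in terms of the marginal state probabilities. These are attained for certain patterns, for example when delayed CSIT is absent or plentiful and all users supply perfect CSIT together; see also [7]. Reference [6] also shows that the marginals do not determine the region for $K\ge3$. Totally ordered patterns without delayed CSIT are solved in [8]. For a single fixed state and linear codes, [9] determines the three-user region, and the sum d.o.f., exactly or approximately, for some larger configurations. With secrecy, the all-delayed case is treated in [10], [11], and one particular alternating pattern in [12]. To our knowledge, no constant-factor characterization was known for general patterns.

In this paper we treat all state distributions at once. Our contributions are the following.

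a) We determine the d.o.f. region within a factor of $3$. When one receiver is a passive eavesdropper, we determine the s.d.o.f. region within a factor of $4$.

b) We show that the same description is asymptotically exact as the feedback grows, with or without secrecy.

c) We determine exactly, in the limit of many users, the best sum d.o.f. for any feedback budget and any size of eavesdropping coalition.

We do not determine the exact region for a fixed finite $K$.

The proofs build on several earlier ideas. Nearly invariant spaces of polynomials come from Cadambe and Jafar [13]. Castanheira, Silva and Gameiro [14] used them for one round of retrospective alignment in the interference channel; see also [15], [16]. Our compression step returns a problem of the same form as its input, so it can be repeated. Keys are generated from artificial noise as in [10], [11]. The converse uses local statistical equivalence in the spirit of [1], and the aligned image sets bound of Davoodi and Jafar [17].

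## 2 System Model

A transmitter with $M\ge K$ antennas has independent uniform messages $W_1,\dots,W_K$ for $K$ receivers. Receiver $k\in[K]=\{1,\dots,K\}$ observes
$$Y_k(t)=\mathbf H_k(t)\mathbf X(t)+Z_k(t),\qquad \mathbb E\|\mathbf X(t)\|^2\le P .$$
The noises are i.i.d. $\mathcal{CN}(0,1)$. The complex channel coefficients are i.i.d. over antennas, users and time, with a bounded density and finite variance. The receivers know all channels. The encoder may use private randomness.

Slot $t$ has a state $s_t\in\{\mathsf P,\mathsf D,\mathsf N\}^K$. The transmitter learns $\mathbf H_k(t)$ before slot $t$ if user $k$ is in state $\mathsf P$, after slot $t$ in state $\mathsf D$, and never in state $\mathsf N$. Write $\mathsf P(s)$ and $\mathsf D(s)$ for the sets of users in the first two states. The state sequence is known in advance, and state $s$ has limiting frequency $\lambda_s$. Define
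$$p_k=\sum_{s:\,k\in\mathsf P(s)}\lambda_s,\qquad f_k=\sum_{s:\,k\in\mathsf D(s)}\lambda_s,\qquad p=\sum_kp_k,\qquad f=\sum_kf_k .$$
Thus $p$ and $f$ are the average numbers of perfect and delayed *reports* per slot.

Let $0\le T\le K-1$. A rate vector is achievable with *$T$-secrecy* if the error probabilities vanish and
$$\tfrac1n I(W_{[K]\setminus B};Y_B^n\mid W_B,\mathbf H^n)\to0\qquad\text{for all }B\subset[K],\ |B|=T. \tag{1}$$
Let $\mathcal D_T(\lambda)$ be the closure of the set of achievable vectors $d_k=\lim_{P\to\infty}R_k/\log P$. The case $T=0$ has no secrecy constraint. For $K=2$, the case $T=1$ is the requirement of [1].

By the chain rule and the independence of the messages, (1) is equivalent to $I(W_j;Y_B^n\mid W_{[K]\setminus j},\mathbf H^n)=o(n)$ for all such $B$ and all $j\notin B$. Hence $\mathcal D_0\supseteq\mathcal D_1\supseteq\dots\supseteq\mathcal D_{K-1}$.

## 3 Main Results and Discussion

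Let $\mu=(\mu_s)$ be nonnegative weights on the states. A *schedule* assigns to each state $s$ a random *level* $V_s\in[0,1]$. It defines
$$a_k(u)=\sum_{s:\,k\in\mathsf P(s)}\mu_s\Pr(V_s\le u),\qquad b_k(u)=\sum_{s:\,k\in\mathsf D(s)}\mu_s\,\mathbb E\big[V_s\mathbf 1\{V_s\le u\}\big].$$
For $c>0$, let $\mathcal R^\circ(\mu,c)$ be the set of $d\ge0$ for which there are a schedule and numbers $z_k\ge0$ with
$$\sum_kz_k\le c,\qquad u\big(d_k-a_k(u)\big)\le z_k+b_k(u)\quad\text{for all }k\text{ and all }u\in[0,1]. \tag{2}$$
Let $\mathcal R(\mu,c)$ be its closure. Both sets are convex, closed under decreasing coordinates, increasing in $(\mu,c)$, and homogeneous of degree one in $(\mu,c)$. Put
$$F(\lambda)=\max\{\|d\|_1:d\in\mathcal R(\lambda,1)\}.$$

**Theorem 1.** *For every $K$ and every $\lambda$,*
$$\tfrac12\mathcal R(\lambda,1)\subseteq\mathcal D_0(\lambda)\subseteq\tfrac32\mathcal R(\lambda,1). \tag{3}$$
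*Suppose in addition that receiver $K$ is a passive eavesdropper: it is always in state $\mathsf N$ and has no message. Then for every $T\ge1$,*
$$\tfrac14\mathcal S\subseteq\mathcal D_T(\lambda)\cap\{d_K=0\}\subseteq\mathcal S,\qquad \mathcal S=\{d\in\tfrac32\mathcal R(\lambda,1):d_k\le p_k+f_k\ \ \forall k\}. \tag{4}$$

**Theorem 2.** *There are absolute constants $C_0$ and $F_0$ such that the following holds for all $K$, $T$ and $\lambda$. If $F=F(\lambda)\ge F_0$, then the $\ell_1$ Hausdorff distance between $\mathcal D_T(\lambda)$ and $\mathcal R(\lambda,1)$ is at most*
$$C_0\,F\,\frac{\ln\ln F}{\ln F}.$$
*In particular, the sum d.o.f. and the sum s.d.o.f. are both $(1+o(1))F(\lambda)$ as $p+f\to\infty$.*

For the third result, let $\Sigma_{K,T}(p,f)$ be the supremum of $\|d\|_1$ over $d\in\mathcal D_T(\lambda)$ and over all $\lambda$ with at most $p$ perfect and $f$ delayed reports per slot on average. Let $\omega(f)$ be the solution $x\ge1$ of $x\ln x=f$. With $\ln^+=\max(\ln,0)$, define
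$$\varphi_\tau(x)=x+\frac{x}{1-\tau}\int_\tau^1\ln^+(xy)\,dy\quad(0\le\tau<1),\qquad\varphi_1(x)=x+x\ln^+x .$$

**Theorem 3.** *Fix $p,f\ge0$ and let $K\to\infty$. Then*
$$\Sigma_{K,0}(p,f)\to p+\omega(f).$$
*If $1\le T\le K-1$ and $T/K\to\tau$, then*
$$\Sigma_{K,T}(p,f)\to p+\varphi_\tau^{-1}(f).$$

The inner bounds are proved in Section 5 from the schemes of Section 4. The outer bounds are proved in Section 6.

**Remark 1. [Meaning of the region]** The transmitter keeps a pool of linear combinations of the data. At level $u$ the pool has dimension $c/u$, and at level $1$ it is broadcast in time $c$. Perfect reports reduce the outstanding demand of user $k$ to $d_k-a_k(u)$. Delayed reports create side information, which shrinks with the pool. Condition (2) says that the part of the pool that user $k$ can use, of dimension $(z_k+b_k(u))/u$, always accommodates its demand. Restricting the levels to a grid turns (2) into a linear program.

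**Remark 2. [Sum d.o.f.]** Appendix D shows that
$$\max\{p,\omega(f)\}\le F(\lambda)\le p+\omega(f). \tag{5}$$
So $F\to\infty$ exactly when $p+f\to\infty$. Note that $\omega(f)\sim f/\ln f$.

**Remark 3. [Same marginals and synergistic benefits]** In the symmetric two-user setting, the sum s.d.o.f. depends only on the marginals [1]. For many users this fails at first order. Take $K=p+f$, with $f\to\infty$ and $p\sim\rho f/\ln f$ for a constant $\rho>0$. By Theorem 2 and Appendix D, for every $T$ the sum s.d.o.f. divided by $f/\ln f$ has the following limits.

| Pattern | Limit |
|---|---|
| All users $\mathsf P$ for a fraction $p/K$ of the time, all $\mathsf D$ otherwise | $1+\rho$ |
| $p$ users $\mathsf P$ and the rest $\mathsf D$, all such states equally often | $\rho/(1-e^{-\rho})$ |
| A fixed set of $p$ users $\mathsf P$, the rest $\mathsf D$ | $\max(1,\rho)$ |

The first two patterns have identical marginals. At $\rho=1$, the first gives twice the sum s.d.o.f. of the third for the same total feedback. By (5), this is asymptotically the largest possible gain.

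**Remark 4. [Minimum CSIT]** With many users and no perfect reports, $x\ge1$ d.o.f. need exactly $x\ln x$ delayed reports per slot. In this limit the marginal bounds of [6] require only $x-1$.

**Remark 5. [Cost of security]** For $x\ge1$ we have $\varphi_0(x)=1+x\ln x$. Secrecy from single receivers, or from coalitions of size $o(K)$, therefore costs one extra report per slot, whatever the rate. Secrecy from all other receivers together costs $x$ extra reports.

## 4 Constituent Schemes

| Scheme | CSIT used | Effect |
|---|---|---|
| Common slot | none | sends one symbol to all receivers |
| Key slot | any state | gives secret data to $\mathsf P$ users and keys to $\mathsf D$ users |
| Batch slot | any state | serves $\mathsf P$ users and gives side information to $\mathsf D$ users |
| Compression | past reports | turns side information into a smaller batch |

### 4.1 A Note on Reliability and Security

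In a *linear scheme*, each input is a linear function of data vectors $\mathbf w_1,\dots,\mathbf w_K$ and an artificial noise vector $\mathbf q$. The coefficients depend on the available CSIT and on public random variables, but not on $P$. Each slot's coefficient matrix is scaled to have norm at most one. Without receiver noise, a set $B$ of receivers observes
$$\textstyle\sum_j\mathbf L_{B,j}\mathbf w_j+\mathbf L_{B,0}\mathbf q .$$
The scheme is *decodable* if, almost surely (a.s.), each $\mathbf w_k$ is a linear function of the noiseless outputs of receiver $k$. It is *$T$-secure* if, a.s., the column space of $\mathbf L_{B,j}$ lies in that of $\mathbf L_{B,0}$ whenever $|B|=T$ and $j\notin B$.

Such a scheme achieves one s.d.o.f. for each data symbol per slot. To see this, draw the data symbols uniformly from a disc and the artificial noise from a Gaussian law, both with power proportional to $P$. Let $\Omega$ collect the channels and the public variables.

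Receiver $k$ can form $\hat{\mathbf w}_k$, equal to $\mathbf w_k$ plus noise that depends neither on $P$ nor on the other symbols. By Fatou's lemma, $I(\mathbf w_k;\hat{\mathbf w}_k\mid\Omega)\ge(\dim\mathbf w_k-o(1))\log P$. Given all other data, the information about $\mathbf w_j$ at $B$ is at most
$$\mathbb E\log\frac{\det(\mathbf I+P'\mathbf L_{B,j}\mathbf L_{B,j}^*+P'\mathbf L_{B,0}\mathbf L_{B,0}^*)}{\det(\mathbf I+P'\mathbf L_{B,0}\mathbf L_{B,0}^*)},$$
where $P'$ is the symbol power. This is $o(\log P)$ by the column space condition and dominated convergence.

Over independent copies of the scheme, each user thus has a memoryless wiretap channel with finitely many eavesdroppers. The legitimate mutual information minus the largest eavesdropper mutual information is an achievable secrecy rate [18]. This gives (1) in its equivalent single-message form. The public variables can then be fixed by averaging.

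The order in which the states occur does not matter. Cut the time axis into many long windows, start equally many copies of the scheme in each window, and place the $i$th slot of a copy in the $i$th window after its start. The loss at the two ends vanishes as the number of windows grows.

For the rest of Sections 4 and 5 we omit receiver noise.

### 4.2 Common Slots and Key Slots

In a *common slot*, one symbol is sent from one antenna, and every receiver obtains it.

In state $s$, the transmitter can compute vectors $\mathbf v_k$ with $\mathbf H_j\mathbf v_k=\mathbf 1\{j=k\}$ for $j,k\in\mathsf P(s)$. It can also compute a basis $\mathbf Q$ of the common null space of these channels. Since $M\ge K$, the rows $\mathbf H_k\mathbf Q$, $k\notin\mathsf P(s)$, are a.s. linearly independent. In a *key slot* it sends
$$\mathbf X=\sum_{k\in\mathsf P(s)}\mathbf v_kw_k+\mathbf Q\mathbf q$$
with fresh data and fresh noise. Each $\mathsf P$ user receives its data symbol. The output $\kappa_k$ of a $\mathsf D$ user becomes known to the transmitter after the slot, and serves as a key.

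*Security guarantees.* By changing $\mathbf q$, the outputs of the users outside $\mathsf P(s)$ can be changed arbitrarily and independently. Suppose that all other slots carry only functions of ciphertexts $w+\kappa$, with a separate key of the intended user for each data symbol. A change in the data of user $j$ can then be offset by a change in the noise, so that no output of any other user changes. The scheme is therefore $(K-1)$-secure.

### 4.3 Batches and Batch Slots

A *batch* of size $L$ and type $(\ell;\alpha_k,\beta_k)$ consists of vectors $\mathbf x(1),\dots,\mathbf x(L)\in\mathbb C^\ell$, linear in the data, and matrices
$$\mathbf A_k(m)\in\mathbb C^{\alpha_k\times\ell},\qquad\mathbf G_k(m)\in\mathbb C^{\beta_k\times\ell}.$$
All of these are known to the transmitter. We require two properties:

- The entries of all these matrices, over all $k$ and $m$, have a joint density.
- Receiver $k$ *knows* every $\mathbf A_k(m)\mathbf x(m)$, that is, can compute it from its past outputs.

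We say that receiver $k$ *wants* the vectors $\mathbf G_k(m)\mathbf x(m)$.

A *batch slot* for the vector $\mathbf x=\mathbf x(m)$ in state $s$ sends
$$\mathbf X=\Big(\sum_{k\in\mathsf P(s)}\mathbf v_k\mathbf g_k+\mathbf Q\mathbf R\Big)\mathbf x .$$
Here $\mathbf g_k$ is the first row of $\mathbf G_k(m)$, or zero if there is none, and $\mathbf R$ is a fresh public Gaussian matrix.

A $\mathsf P$ user receives $\mathbf g_k\mathbf x$, so that row, if there is one, moves from $\mathbf G_k(m)$ to $\mathbf A_k(m)$. A $\mathsf D$ user receives a new combination of $\mathbf x$, and its coefficient row is appended to $\mathbf A_k(m)$. The rows $\mathbf H_k\mathbf Q$ of the $\mathsf D$ users are independent, so the new rows have a joint density given everything other than $\mathbf R$. Both batch properties are preserved. The $\mathsf N$ users ignore the slot.

### 4.4 Compression

**Lemma 1.** *Fix a type $(\ell;\alpha_k,\beta_k)$ with at least one row. Fix $\gamma\in(0,1)$ such that each $\beta_k'=\beta_k/\gamma$ is an integer with $\beta_k'\le\alpha_k+\beta_k$. Using $o(L)$ common slots, a batch of size $L$ can be replaced by a batch of size $\gamma L+o(L)$ and type $(\ell;\alpha_k+\beta_k-\beta_k',\beta_k')$. A receiver that obtains what it wants in the new batch can a.s. compute what it wants in the old one.*

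*Proof.* 1) *Change of basis.* Split $\mathbf A_k(m)$ into a matrix $\mathbf A_k''(m)$ with $\beta_k'-\beta_k$ rows and the remaining rows $\mathbf A_k'(m)$. Draw independent public Gaussian $\beta'_k\times\beta'_k$ matrices $\mathbf B_k(m)$, and define $\boldsymbol\Theta_k(m)$ by
$$\begin{bmatrix}\mathbf A_k''(m)\\ \mathbf G_k(m)\end{bmatrix}=\mathbf B_k(m)\boldsymbol\Theta_k(m).$$
Let $\theta_m\in\mathbb C^\nu$ list the entries of $\mathbf A_k'(m)$ and $\boldsymbol\Theta_k(m)$ for all $k$. The number $\nu$ does not depend on $L$. All the $\theta_m$ and $\mathbf B_k(m)$ have a joint density. For any $\theta\in\mathbb C^\nu$, write $\mathbf A_k'[\theta]$ and $\boldsymbol\Theta_k[\theta]$ for the matrices read off from $\theta$.

2) *Interpolation.* Let $\Pi_g$ be the space of polynomials on $\mathbb C^\nu$ of degree at most $g$. Take the least $g$ with $L':=\dim\Pi_g\ge\gamma L$, and put $L''=\dim\Pi_{g+1}$. Since $\dim\Pi_g=\binom{g+\nu}{\nu}$, both $L'$ and $L''$ are $\gamma L+o(L)$.

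Draw independent public Gaussian points $\zeta_1,\dots,\zeta_{L''}\in\mathbb C^\nu$. Almost surely, evaluation at these points is an isomorphism on $\Pi_{g+1}$, and evaluation at the first $L'$ of them is an isomorphism on $\Pi_g$. Let $e_j\in\Pi_{g+1}$ satisfy $e_j(\zeta_i)=\mathbf 1\{i=j\}$, and set
$$\mathbf x'(j)=\sum_{m=1}^Le_j(\theta_m)\,\mathbf x(m).$$
The vectors $\mathbf x'(j)$ with $j>L'$ are sent in $\ell(L''-L')=o(L)$ common slots. The new batch consists of the $\mathbf x'(j)$ with $j\le L'$. Its known rows are $\mathbf A_k'[\zeta_j]$ and its wanted rows are $\boldsymbol\Theta_k[\zeta_j]$. These have a joint density.

Every $h\in\Pi_{g+1}$ equals $\sum_jh(\zeta_j)e_j$, so $\sum_jh(\zeta_j)\mathbf x'(j)=\sum_mh(\theta_m)\mathbf x(m)$. The entries of $\mathbf A_k'[\theta]$ and $\boldsymbol\Theta_k[\theta]$ have degree one in $\theta$. Hence, for $\mathbf C\in\{\mathbf A_k',\boldsymbol\Theta_k\}$ and every $h\in\Pi_g$,
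$$\sum_{j=1}^{L''}h(\zeta_j)\,\mathbf C[\zeta_j]\mathbf x'(j)=\sum_{m=1}^Lh(\theta_m)\,\mathbf C[\theta_m]\mathbf x(m). \tag{6}$$

3) *Known rows.* Take $\mathbf C=\mathbf A_k'$. Receiver $k$ knows the right side of (6), and the terms with $j>L'$ on the left. Choosing $h$ to vanish at all but one of $\zeta_1,\dots,\zeta_{L'}$ gives each $\mathbf A_k'[\zeta_j]\mathbf x'(j)$. So the new collection is a batch.

4) *Wanted rows.* Take $\mathbf C=\boldsymbol\Theta_k$, and put $\mathbf y(m)=\boldsymbol\Theta_k(m)\mathbf x(m)\in\mathbb C^{\beta_k'}$. A receiver that has what it wants in the new batch knows $\sum_mh(\theta_m)\mathbf y(m)$ for all $h\in\Pi_g$, by (6). It also knows the first $\beta_k'-\beta_k$ entries of each $\mathbf B_k(m)\mathbf y(m)$.

We claim that these equations a.s. determine all $\mathbf y(m)$. Their coefficients are polynomials in the $\theta_m$ and $\mathbf B_k(m)$, which have a joint density. It therefore suffices to find one parameter value at which the system has full column rank.

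Choose the $\theta_m$ so that any $L'$ or fewer of the evaluations at them are linearly independent on $\Pi_g$. Generic points have this property. Choose the $\mathbf B_k(m)$ to be permutation matrices such that the $\beta_k$ unknown coordinates of $\mathbf y(m)$ run cyclically through the $\beta_k'$ positions as $m$ increases. Each position is then unknown for at most $\lceil\gamma L\rceil\le L'$ values of $m$. The sums determine these unknowns, one position at a time. This proves the claim.

Finally, $\mathbf G_k(m)\mathbf x(m)$ consists of the last $\beta_k$ entries of $\mathbf B_k(m)\mathbf y(m)$. ∎

## 5 Achievability

### 5.1 Achieving the Region $\mathcal R$

**Lemma 2.** *Let $d\in\mathcal R^\circ(\mu,c)$ and $\eta>0$. For arbitrarily large $N$, there is a decodable linear scheme that delivers at least $N(d_k-\eta)$ symbols to each user $k$. It uses at most $N(1+\eta)\mu_s$ batch slots of each state $s$, and at most $N(c+\eta)$ common slots.*

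*Proof.* Fix a large integer $I$ and put $u_i=i/I$. Round each level up into $\{u_1,\dots,u_I\}$, and let $\mu_{s,i}$ be the weight of state $s$ at level $u_i$. For $i\ge1$, this keeps $a_k(u_i)$ fixed and does not decrease $b_k(u_i)$. Increase $z_k$ by $d_k/I$. Then make all parameters rational, by slightly increasing the $z_k$ and the nonzero $\mu_{s,i}$ and slightly decreasing the $d_k$.

For $i\ge1$ write $r_{k,i}=(d_k-a_k(u_i))^+$ and $b_{k,i}=b_k(u_i)$. Put $r_{k,0}=d_k$ and $b_{k,0}=0$. Now (2) gives
$$u_{i+1}r_{k,i}\le z_k+b_{k,i},\qquad 0\le i<I. \tag{7}$$
Let $Q$ be a positive integer that makes all counts below integers, and put $\ell=Q\sum_kz_k$. The scheme has $I$ stages. At the start of stage $i$ it holds a batch of size $L_i$ with
$$\alpha_k+\beta_k=Q(z_k+b_{k,i-1}),\qquad\beta_k=Qu_ir_{k,i-1}. \tag{8}$$

To start, form $L_1$ vectors in $\mathbb C^\ell$, each with $K$ blocks. Block $k$ has length $Qz_k$ and holds $Qu_1d_k$ fresh data symbols of user $k$, padded with zeros. They fit by (7). Multiply each vector by the inverse of an independent public Gaussian matrix. The rows of that matrix in block $k$ are assigned to user $k$. Rows at data positions are wanted, and rows at zero positions are known. This is a batch satisfying (8) for $i=1$.

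In stage $i$, each vector is given $Qu_i\mu_{s,i}$ batch slots of each state $s$. Afterwards,
$$\alpha_k+\beta_k=Q(z_k+b_{k,i}),\qquad\beta_k=Qu_ir_{k,i}.$$
If $i<I$, apply Lemma 1 with $\gamma=u_i/u_{i+1}$. Its hypothesis is (7), and its output satisfies (8) for $i+1$. If $i=I$, send the whole batch in common slots. The receivers then decode backwards through the stages.

Let $L_1\to\infty$ and put $N=L_1Qu_1$. Then $L_iQu_i=N+o(N)$ for every $i$. The scheme delivers $Nd_k$ symbols to user $k$. It uses $(N+o(N))\sum_i\mu_{s,i}$ batch slots of state $s$, and $N\sum_kz_k+o(N)$ common slots. Taking $I$ large and the perturbations small proves the lemma. ∎

From now on we count symbols and slots in units of $N$, and suppress $\eta$.

### 5.2 Achievability for Theorem 1

We have $\frac12\mathcal R(\lambda,1)=\mathcal R(\lambda/2,1/2)$. Use half of the slots of each state as batch slots and the rest as common slots. Lemma 2 gives the inner bound in (3).

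Next let $d\in\mathcal S$, so that $d/4\in\mathcal R(3\lambda/8,3/8)$. Use a quarter of the slots of each state as key slots. User $k$ obtains $p_k/4$ data symbols and $f_k/4$ keys. Its remaining $(d_k-p_k)^+/4\le f_k/4$ symbols are encrypted and delivered by Lemma 2 in the other three quarters of the time. By Section 4.2, this gives the inner bound in (4).

### 5.3 Achievability for Theorem 2

The next lemma trades common slots for batch slots. It is proved in Appendix A.

**Lemma 3.** *Let $d\in\mathcal R^\circ(\mu,c)$, $0<c'<c$ and $J>0$. There is a vector*
$$d'\in\mathcal R^\circ\Big(\Big(1+\frac{\ln(c/c')}{J}\Big)\mu,\ c'\Big)\qquad\text{with}\qquad\|d-d'\|_1\le \frac{c\,e^J}{J}.$$

Let $\Lambda=\ln F$ be large, and put $\mathcal R^+=\mathcal R((1+1/\Lambda)\lambda,\Lambda)$. This set contains $\mathcal R(\lambda,1)$. By (16) below with $\epsilon=1/\Lambda$, it also contains $\mathcal D_0(\lambda)$. It therefore suffices to show that every $d\in\mathcal R^+$ lies within $O(F\ln\Lambda/\Lambda)$ of both $\mathcal R(\lambda,1)$ and $\mathcal D_{K-1}(\lambda)$. We may assume $d\in\mathcal R^\circ((1+1/\Lambda)\lambda,\Lambda)$.

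1) *Reducing the common slots.* Apply Lemma 3 with $c=\Lambda$, $c'=\Lambda^{-3}$ and $J=\Lambda-\ln\Lambda$. This moves $d$ by at most $F/J$. Divide the result by
$$(1+1/\Lambda)(1+4\ln\Lambda/J)=1+O(\ln\Lambda/\Lambda).$$
We obtain $\bar d\in\mathcal R^\circ(\lambda,\Lambda^{-3})\subseteq\mathcal R(\lambda,1)$. Since $\|\bar d\|_1\le F$, we have $\|d-\bar d\|_1=O(F\ln\Lambda/\Lambda)$.

2) *Adding secrecy.* Take a schedule and numbers $z_k$ satisfying (2) for $\bar d$, with $\sum_kz_k\le\Lambda^{-3}$. Put $u_*=1/(\Lambda^2F)$, and turn all slots of level at most $u_*$ into key slots. User $k$ obtains $a_k(u_*)$ data symbols and at least $b_k(u_*)/u_*$ keys. By (2), these keys suffice to encrypt
$$\delta_k=\big(\bar d_k-a_k(u_*)-z_k/u_*\big)^+\le b_k(u_*)/u_*$$
further symbols.

The vector $\delta$ satisfies (2) for the remaining slots, with $z_k'=z_k+b_k(u_*)$. For $u>u_*$ this follows from (2) for $\bar d$. For $u\le u_*$ it follows from $u\delta_k\le b_k(u_*)$. By (5) we have $f\le F\Lambda$, so
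$$\textstyle\sum_kz_k'\le\Lambda^{-3}+u_*f\le2/\Lambda .$$

Deliver the ciphertexts by Lemma 2. In total time at most $1+2/\Lambda$, user $k$ receives at least $\bar d_k-z_k/u_*$ symbols with $(K-1)$-secrecy. Since $\sum_kz_k/u_*\le F/\Lambda$, the point $\bar d$ is within $3F/\Lambda$ of $\mathcal D_{K-1}(\lambda)$. Together with (16), this proves Theorem 2.

### 5.4 Achievability for Theorem 3

We use only the states all-$\mathsf P$, all-$\mathsf D$ and all-$\mathsf N$. Key slots in state all-$\mathsf P$, for time $p/K$, deliver $p$ secret symbols with $p$ reports. We now deliver $x$ more symbols, $x/K$ to each user.

*No secrecy.* If $x\le1$, use $x$ common slots. If $x>1$, give the all-$\mathsf D$ state weight $(x\ln x)/K$, and a level with density $1/(v\ln x)$ on $[1/x,1]$. Then $b_k(u)=(ux-1)^+/K$, so (2) holds with $z_k=1/K$. Lemma 2 uses $x\ln x$ delayed reports and one unit of common slots, which we place in state all-$\mathsf N$.

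*$T$-secrecy.* Write $\tau=T/K$ for now. Run the same scheme, rounding the parameters of all users identically. Fix a coalition $B$ of size $T$. Let $\sigma$ be the rank of $[\mathbf L_{B,j}]_{j\notin B}$ in units of $N$. The coalition decodes its own $\tau x$ symbols, so $\sigma$ equals the rank of its whole observation minus $\tau x$.

For $x\le1$ this gives $\sigma=(1-\tau)x$. For $x>1$ put $u=\min\{1,1/(\tau x)\}$. The batch slots below level $u$ give the coalition $\tau x\ln(ux)$ outputs. Everything sent later is a function of the batch at level $u$, which has dimension $1/u$. Thus
$$\sigma\le\tau x\ln(ux)+1/u-\tau x. \tag{9}$$

Precede the scheme by $\kappa=\lceil N\sigma/(K-T)\rceil$ key slots in state all-$\mathsf D$, which give each user $j$ a key vector $\boldsymbol\kappa_j\in\mathbb C^\kappa$. Replace $\mathbf w_j$ by $\mathbf w_j+\mathbf E_j\boldsymbol\kappa_j$, where the $\mathbf E_j$ are independent public Gaussian matrices. The keys can be varied freely through the artificial noise. So the scheme is $T$-secure if, for every $B$, the matrices $[\mathbf L_{B,j}\mathbf E_j]_{j\notin B}$ and $[\mathbf L_{B,j}]_{j\notin B}$ a.s. have the same rank.

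Up to row scaling, the entries of the $\mathbf L_{B,j}$ are rational functions of variables with a joint density. Hence all their ranks are a.s. constant. The construction is symmetric in the users, so the rank $r(i)$ of $i$ of the blocks $\mathbf L_{B,j}$, $j\notin B$, depends only on $i$. By submodularity $r$ is concave, and $r(i)\ge iN\sigma/(K-T)$.

Rado's theorem [19] states that the largest rank of a family of vectors, one from each of the subspaces $S_1,\dots,S_m$, is
$$\min_{\mathcal I\subseteq[m]}\Big(\dim\sum_{i\in\mathcal I}S_i+m-|\mathcal I|\Big).$$
Generic vectors attain this rank. Apply it to $\kappa$ copies of the column space of each block. The rank of $[\mathbf L_{B,j}\mathbf E_j]_{j\notin B}$ is then
$$\min_i\big(r(i)+(K-T-i)\kappa\big)=N\sigma,$$
as required.

The total number of delayed reports is $x\ln^+x+\sigma/(1-\tau)$. By the bounds on $\sigma$, this is at most
$$\begin{cases}x,&x\le1,\\[2pt] \dfrac{x\ln x+1-\tau x}{1-\tau},&1\le x\le1/\tau,\\[8pt] x\ln x+\dfrac{\tau x\ln(1/\tau)}{1-\tau},&x\ge1/\tau,\end{cases}$$
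which is $\varphi_\tau(x)$. With or without secrecy, the total time, padded with idle slots if necessary, is $1+O(1/K)$. Since $\varphi_\tau(x)$ is continuous in $\tau\in[0,1]$ and in $x$, the lower bounds of Theorem 3 follow.

## 6 Proof of the Converse

### 6.1 A Virtual Receiver and Associated Lemmas

Add a virtual receiver $0$, with an independent channel and noise of the same law as the others. Its channel is never reported. Let $\Omega$ now denote all channels, real and virtual, and put
$$\Gamma=\log(1+P)+\mathbb E\log(1+\|\mathbf H_1(1)\|^2).$$
For a collection $\mathcal Y$ of output symbols, and a collection $C$ of messages and other output symbols, define
$$\mathcal H(\mathcal Y\mid C)=\frac{h(\mathcal Y\mid C,\Omega)-|\mathcal Y|\log\pi e}{\Gamma}=\frac{I(\mathbf X^n;\mathcal Y\mid C,\Omega)}{\Gamma}.$$
This quantity is nonnegative, obeys the chain rule, and decreases under conditioning. It is at most $1$ for a single symbol.

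For $B\subseteq[K]$, let $O_B$ be the outputs $Y_k(t)$ for which $k\in B$ and $k\in\mathsf P(s_t)\cup\mathsf D(s_t)$. Let $O_B^t$ be those up to and including time $t$. Define, with $k\in B$ in the second expression,
$$A(B)=\mathcal H(Y_0^n,O_B\mid W_B),\qquad E(B,k)=\mathcal H(Y_k^n,O_{B\setminus k}\mid W_B),$$
$$q_t(B)=\mathcal H\big(Y_0(t)\mid Y_0^{t-1},O_B^t,W_B\big).$$
Then $A(\emptyset)\le n$. Also $q_t(B)\in[0,1]$, and $q_t(B)$ decreases as $B$ grows.

Fix a family of codes achieving $d$. Below, $o(1)$ denotes a term that vanishes as $n\to\infty$ and then $P\to\infty$.

**Lemma 4.** *For $k\notin B$,*
$$\mathcal H(Y_k^n\mid O_B,W_B)\le\mathcal H(Y_0^n\mid O_B,W_B)+n\,o(1).$$

This is the aligned image sets bound of [17] with side information. Appendix B proves it in the form needed here.

**Lemma 5.** *For every $B$, and every $k\in B$,*
$$A(B)\ge\sum_t\big(1+|B\cap\mathsf D(s_t)|\big)\,q_t(B), \tag{10}$$
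$$A(B)-E(B,k)\le\sum_{t:\,k\in\mathsf P(s_t)\cup\mathsf D(s_t)}q_t(B), \tag{11}$$
$$nd_k\le A(B\setminus k)-E(B,k)+n\,o(1). \tag{12}$$

The proof is in Appendix C.

### 6.2 The Outer Bound for Arbitrary Patterns

Let $U_1,\dots,U_K$ be independent random weights on the grid $\mathcal G=\{0,1/I,\dots,1\}$. Define
$$\Psi_s=\max_{v\in\mathcal G}\Big(\sum_{k\in\mathsf P(s)}\mathbb E\big[U_k\mathbf 1\{U_k\ge v\}\big]+v\sum_{k\in\mathsf D(s)}\Pr(U_k\ge v)\Big). \tag{13}$$
We first prove that
$$\sum_k\mathbb E[U_k]\,d_k\le1+\sum_s\lambda_s\big(\Psi_s+\sqrt{\Psi_s}\big). \tag{14}$$

Sort the users by decreasing weight, breaking ties by index. Let $B_k$ consist of $k$ and the users before it, and let $B(u)=\{j:U_j>u\}$. Add (11) and (12) with $B=B_k$, multiply by $U_k$, and sum over $k$. The terms involving $A$ telescope:
$$\sum_kU_k\big(A(B_k\setminus k)-A(B_k)\big)=\int_0^1\big(A(\emptyset)-A(B(u))\big)\,du .$$
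Put $m_t(u)=|B(u)\cap\mathsf D(s_t)|$. By (10),
$$n\sum_kU_kd_k\le n+\sum_t\Big[\sum_{k\in\mathsf P(s_t)\cup\mathsf D(s_t)}U_kq_t(B_k)-\int_0^1m_t(u)\,q_t(B(u))\,du\Big]+n\,o(1). \tag{15}$$

Fix $t$ and write $s=s_t$. We bound the expectation of the bracket over the weights. The function $\bar q(u)=\mathbb E\,q_t(B(u))$ is nondecreasing and right-continuous, takes values in $[0,1]$, and changes only at grid points. So $\bar q(u)=\Pr(V\le u)$ for some random $V\in\mathcal G\cup\{\infty\}$, which we take independent of the weights.

Given $U_k=u$, the set $B_k$ contains $k$ and every $j\ne k$ with $U_j>u$. It therefore stochastically dominates $B(u)$. Since $q_t$ is decreasing,
$$\mathbb E[U_kq_t(B_k)]\le\mathbb E[U_k\bar q(U_k)]=\mathbb E\big[U_k\mathbf 1\{V\le U_k\}\big].$$

The variable $m_t(u)$ is a sum of independent indicators, so $\operatorname{Var}m_t(u)\le\mathbb E\,m_t(u)\le\Psi_s/u$. Also $\operatorname{Var}q_t(B(u))\le1/4$. By the Cauchy–Schwarz inequality,
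$$\int_0^1\mathbb E\big[m_t(u)q_t(B(u))\big]du\ge\int_0^1\Big(\bar q(u)\,\mathbb E\,m_t(u)-\tfrac12\sqrt{\Psi_s/u}\Big)du=\sum_{k\in\mathsf D(s)}\mathbb E(U_k-V)^+-\sqrt{\Psi_s}.$$
The bracket thus has expectation at most
$$\sum_{k\in\mathsf P(s)}\mathbb E\big[U_k\mathbf 1\{V\le U_k\}\big]+\sum_{k\in\mathsf D(s)}\mathbb E\big[V\mathbf 1\{V\le U_k\}\big]+\sqrt{\Psi_s}\ \le\ \Psi_s+\sqrt{\Psi_s},$$
where the last step conditions on $V$. Substituting in (15) proves (14).

Now fix $\epsilon>0$, and put $\mu=(1+\epsilon)\lambda$ and $c=1+1/(4\epsilon)$. Since $\sqrt\Psi\le\epsilon\Psi+1/(4\epsilon)$, (14) gives
$$\textstyle\sum_k\mathbb E[U_k]d_k\le c+\sum_s\mu_s\Psi_s .$$
Consider the finite game in which the maximizer picks $(u_k)\in\mathcal G^K$, the minimizer picks $v_s\in\mathcal G$ for each state, and the payoff is
$$\sum_ku_kd_k-\sum_s\mu_s\Big(\sum_{k\in\mathsf P(s)}u_k\mathbf 1\{v_s\le u_k\}+\sum_{k\in\mathsf D(s)}v_s\mathbf 1\{v_s\le u_k\}\Big).$$
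The payoff is additive over $k$, so only the marginals of a mixed strategy of the maximizer matter. The last inequality therefore shows that the value of the game is at most $c$. By the minimax theorem, there is a schedule on $\mathcal G$ for which
$$z_k:=\max_{u\in\mathcal G}\big[u(d_k-a_k(u))-b_k(u)\big]\ge0\qquad\text{satisfy}\qquad\sum_kz_k\le c .$$
The functions $a_k$ and $b_k$ are constant between grid points. So the inequalities in (2) hold for all $u\in[0,1]$ with $z_k+d_k/I$ in place of $z_k$. Letting $I\to\infty$ and using homogeneity, we obtain
$$\mathcal D_0(\lambda)\subseteq\mathcal R\Big((1+\epsilon)\lambda,\ 1+\frac1{4\epsilon}\Big)\qquad\text{for every }\epsilon>0. \tag{16}$$
The choice $\epsilon=1/2$ gives the outer bound in (3).

### 6.3 The Single User Bounds

Let receiver $K$ be always in state $\mathsf N$, and let $T\ge1$ and $k<K$. In the slots where $k$ is in state $\mathsf N$, exchange the channels and noises of receivers $k$ and $K$. The transmitter never sees either, so the joint law is unchanged. By secrecy, the outputs of receiver $k$ in these slots carry $o(n)$ information about $W_k$. Each of its other outputs adds at most $\Gamma$. Fano's inequality gives $d_k\le p_k+f_k$. This completes the proof of Theorem 1.

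### 6.4 The Sum Bound for a Feedback Budget

Suppose that $\lambda$ has $p'\le p$ perfect and at most $f$ delayed reports per slot. Suppose also that $\|d\|_1\ge p+x$, with $x>0$ fixed.

Let $A_i$ and $E_i$ be the averages of $A(B)/n$ and $E(B,k)/n$ over all $B$ of size $i$ and all $k\in B$. These are bounded, so we may pass to limits along subsequences and drop the $o(1)$ terms. Write $\pi_t=|B\cap\mathsf P(s_t)|$ and $m_t=|B\cap\mathsf D(s_t)|$. Averaging (11) gives
$$A_i-E_i\le\operatorname*{avg}_{B,\,t}\ \frac{\pi_t+m_t}{i}\,q_t(B).$$
The right side is at most $(p'+f)/K$. Moreover, $\frac{i+1}{i}(\pi_t+m_t)\le\pi_t+(1+m_t)$, because $\pi_t+m_t\le i$. With (10), this gives $(i+1)(A_i-E_i)\le ip'/K+A_i$. Together,
$$A_i\le E_i+\frac{p'}{K}+\min\Big\{\frac fK,\frac{E_i}{i}\Big\}.$$
Averaging (12) gives $E_{i+1}\le A_i-(p+x)/K$, and $A_0\le1$. Hence
$$E_1\le1-\frac xK,\qquad E_{i+1}\le E_i+\min\Big\{\frac fK,\frac{E_i}{i}\Big\}-\frac xK. \tag{17}$$

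Put $J=\lceil K/x\rceil$ and $h_i=\sum_{J<j\le i}1/j$. If $J\le K$, the first term of the minimum gives $E_J\le1+J(f-x)/K\le Jf/K$. The second term gives $\frac{E_{i+1}}{i+1}\le\frac{E_i}{i}-\frac{x}{K(i+1)}$. Therefore, for all $1\le i\le K$,
$$\min\{f,\ KE_i/i\}\le f-xh_i. \tag{18}$$
As $K\to\infty$, we have $h_i=\ln^+(xi/K)+o(1)$ uniformly in $i\le K$.

*No secrecy.* Since $E_K\ge0$, (18) gives $f\ge xh_K$. In the limit, $f\ge x\ln^+x$.

*$T$-secrecy.* Let $|B|=T\ge1$. The outputs in $E(B,k)$ all belong to the coalition $B$. By (1), conditioning on the remaining messages changes $E(B,k)$ by $o(n)$. Adding the other reported outputs then gives $E(B,k)\le E([K],k)+o(n)$, so $E_T\le E_K$. By (17) and (18),
$$0\le K(E_K-E_T)\le\sum_{i=T}^{K-1}(f-x-xh_i).$$
Dividing by $K-T$ and letting $K\to\infty$ gives $f\ge\varphi_\tau(x)$. This completes the proof of Theorem 3.

## 7 Conclusions

A single convex region describes the $K$-user MISO broadcast channel under every alternation of perfect, delayed and absent CSIT. It gives the d.o.f. region within a factor of $3$. As the feedback grows it becomes exact to first order, and secrecy is then free to first order. For many users, the trade-off between feedback, sum d.o.f. and coalition size has a closed form.

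The exact region at a fixed $K\ge3$ remains open for general patterns. The schemes here also need very long blocks and $M\ge K$ antennas.

## Appendix A: Proof of Lemma 3

Take a schedule and numbers $z_k$ for $d$. Put $r_k=d_k-a_k(1)$ and $\phi_k=\sum_{s:\,k\in\mathsf D(s)}\mu_s$. By (2), $r_k\le(z_k+b_k(u))/u$ for all $u\in(0,1]$. Integrate this against $du/u$ over $[e^{-J},1]$. Since $\int_v^1vu^{-2}du\le1$,
$$Jr_k\le z_ke^J+\phi_k .$$
Set $d_k'=(d_k-z_ke^J/J)^+$, which gives the stated distance. If $d'_k=0$, then (2) is trivial for user $k$. Otherwise $r_k'=d_k'-a_k(1)$ satisfies both $r_k'\le\phi_k/J$ and $r_k'\le z_k+b_k(1)$.

Let $\epsilon=c'/c$. Multiply all levels and all $z_k$ by $\epsilon$. Add the weight $\mu\ln(1/\epsilon)/J$, with level density $1/(v\ln(1/\epsilon))$ on $[\epsilon,1]$. For $u\le\epsilon$, the new condition (2) follows from the old one at $u/\epsilon$. For $u\ge\epsilon$, it follows from
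$$ur_k'=\epsilon r_k'+(u-\epsilon)r_k'\le\epsilon\big(z_k+b_k(1)\big)+(u-\epsilon)\phi_k/J,$$
whose right side is the new value of $z_k+b_k(u)$. ∎

## Appendix B: Proof of Lemma 4

Let $C$ consist of $O_B$, $W_B$ and the real channels. Write $\mathbf H_t=\mathbf H_k(t)$ and $\mathbf G_t=\mathbf H_0(t)$. The noise $Z_k^n$ and the pair $(\mathbf G^n,Z_0^n)$ are independent of $(\mathbf X^n,C)$. We show that
$$I(\mathbf X^n;Y_k^n\mid C)\le I(\mathbf X^n;Y_0^n\mid C,\mathbf G^n)+n\,O(\log\log P).$$

Let $\bar Y_t$ be the Gaussian integer nearest to $\mathbf H_t\mathbf X(t)$. The rounding error has squared modulus at most $1/2$, so
$$I(\mathbf X^n;Y_k^n\mid C)\le H(\bar Y^n\mid C)+n\log\tfrac32 .$$
We may represent $\mathbf X^n=\chi(\bar Y^n,C,\Xi)$, with $\Xi$ independent of $(\bar Y^n,C,\mathbf G^n,Z_0^n)$. For every $y$ in the conditional support of $\bar Y^n$, the input $\chi(y)=\chi(y,C,\Xi)$ a.s. has rounded image $y$. Then
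$$I(\mathbf X^n;Y_0^n\mid C,\mathbf G^n)\ge I(\bar Y^n;Y_0^n\mid C,\mathbf G^n,\Xi)=H(\bar Y^n\mid C)-H(\bar Y^n\mid Y_0^n,C,\mathbf G^n,\Xi).$$
It remains to show that the last entropy is $n\,O(\log\log P)$.

Put $\psi(y)=\prod_t(1+|y_t|^2/P)^{-1}$. Bound the entropy by the cross-entropy with the test distribution proportional to
$$\psi(y)\exp\Big(-\tfrac12\sum_t|Y_0(t)-\mathbf G_t\chi_t(y)|^2\Big).$$
For $Z\sim\mathcal{CN}(0,1)$ we have $\mathbb E\exp\big(\frac12|Z|^2-\frac12|Z+a|^2\big)=e^{-|a|^2/4}$. Jensen's inequality over $(\mathbf G^n,Z_0^n)$ therefore bounds the cross-entropy by
$$-\mathbb E\log\psi(\bar Y^n)+\mathbb E\log\sum_y\psi(y)\prod_t\mathbb E_{\mathbf G}\,e^{-|\mathbf G_t\Delta_t(y)|^2/4},\qquad\Delta_t(y)=\mathbf X(t)-\chi_t(y).$$
The first term is $O(n)$ by the power constraint.

For the second term, integrate over the entry of $\mathbf G_t$ that multiplies the largest coordinate of $\Delta_t$. Its density is bounded, so
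$$\mathbb E_{\mathbf G}\,e^{-|\mathbf G_t\Delta_t|^2/4}\le\frac{c_0}{1+\|\Delta_t\|^2}\le\frac{5c_0(1+\|\mathbf H_t\|^2)}{1+|y_t-\bar Y_t|^2}$$
for a constant $c_0$. The second step uses $|y_t-\bar Y_t|\le\|\mathbf H_t\|\|\Delta_t\|+\sqrt2$.

Extend the sum over $y$ to all sequences of Gaussian integers, so that it factors over $t$. Splitting according to whether $|z|\ge|z-\bar Y_t|$,
$$\sum_{z\in\mathbb Z[\mathrm i]}\frac1{(1+|z|^2/P)(1+|z-\bar Y_t|^2)}\le2\sum_{z\in\mathbb Z[\mathrm i]}\frac1{(1+|z|^2/P)(1+|z|^2)}=O(\log P).$$
Since $\mathbb E\log(1+\|\mathbf H_t\|^2)<\infty$, the second term is at most $n\,O(\log\log P)$. ∎

## Appendix C: Proof of Lemma 5

*Proof of (10).* Expand $A(B)$ over time by the chain rule. In the term for slot $t$, move the outputs of the $\mathsf P$ users into the conditioning; this can only decrease it. The remaining outputs are $Y_j(t)$ for $j\in\{0\}\cup(B\cap\mathsf D(s_t))$. Their joint value of $\mathcal H$ is at least the sum of the values of each one given all the others.

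Channels after time $t$ can be dropped from $\Omega$ in these terms. The inputs up to time $t$ do not depend on the channels or noises of these receivers in slot $t$, so these receivers are exchangeable in that slot. Each summand therefore equals $q_t(B)$.

*Proof of (11).* Let $\mathcal N$ be the set of slots in which $k$ is in state $\mathsf N$. Exchanging the channels and noises of receivers $k$ and $0$ in these slots preserves the joint law. Hence $E(B,k)=\mathcal H\big((Y_0(t))_{t\in\mathcal N},O_B\mid W_B\big)$, and
$$A(B)-E(B,k)=\mathcal H\big((Y_0(t))_{t\notin\mathcal N}\mid(Y_0(t))_{t\in\mathcal N},O_B,W_B\big)\le\sum_{t\notin\mathcal N}q_t(B).$$

*Proof of (12).* By Fano's inequality,
$$nR_k\le I(W_k;Y_k^n,O_{B\setminus k}\mid W_{B\setminus k},\Omega)+o(n).$$
Dividing by $\Gamma$,
$$nd_k\le\mathcal H(Y_k^n,O_{B\setminus k}\mid W_{B\setminus k})-E(B,k)+n\,o(1).$$
By the chain rule and Lemma 4, the first term on the right is at most $A(B\setminus k)+n\,o(1)$. ∎

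## Appendix D: Evaluation of $F(\lambda)$

*Proof of (5).* Taking all levels equal to $0$ gives $F\ge p$. If $f=0$, then $F=p+1$, so assume $f>0$. Let $x=\omega(f)$, and give every state the level density $1/(v\ln x)$ on $[1/x,1]$. Then (2) holds with $z_k=f_k/f$ and $d_k=xz_k$. So $F\ge\omega(f)$.

For the upper bound, let $d$ satisfy (2) with $c=1$, and suppose $x=\|d\|_1-p>1$. Then $b(u)=\sum_kb_k(u)\ge ux-1$. Since $v+\int_v^1vu^{-2}du=1$ for $0<v\le1$,
$$f\ge b(1)+\int_{1/x}^1\frac{b(u)}{u^2}\,du\ge x\ln x .$$

*The patterns of Remark 3.* Averaging (2) at $u=U_k$, for any random weights in $[0,1]$, gives
$$\sum_k\mathbb E[U_k]\,d_k\le1+\sum_s\lambda_s\Psi_s\qquad\text{for }d\in\mathcal R(\lambda,1), \tag{19}$$
where the maximum in (13) is replaced by a supremum over $[0,1]$.

1) Give the all-$\mathsf P$ state level $0$, and the all-$\mathsf D$ state the density above. This attains $F=p+\omega(f)$.

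2) Put $\gamma=p/K$, and let $x>1$ solve $x-x^{1-\gamma}=p$. For every state take $\Pr(V\le u)=\frac xp\big(1-(ux)^{-\gamma}\big)$ on $[1/x,1]$. Then $Kb_k(u)=(ux)^{1-\gamma}-1$ on this interval, and (2) holds with $d_k=x/K$ and $z_k=1/K$.

Conversely, take $\Pr(U_k\ge v)=\min\{1,(xv)^{\gamma-1}\}$. Then $\Psi_s=Kx^{\gamma-1}$ and $\mathbb E\,U_k=(1+\Psi_s)/x$. So (19) gives $F=x=p/(1-x^{-\gamma})$. In the limit of Remark 3, $\gamma\ln x\to\rho$.

3) The lower bound is (5). For the upper bound put $\Lambda=\ln f$. For the $\mathsf D$ users take $\Pr(U_k\ge v)=\min\{\Lambda^{-2},\Lambda/(fv)\}$ for $0<v\le1$. This has mean $w\sim\Lambda^2/f$. For the $\mathsf P$ users take $U_k=w$. Considering $v\le w$ and $v>w$ separately gives $\Psi_s\le\max\{(p+f/\Lambda^2)w,\ \Lambda\}$. By (19), $F\le(1+o(1))\max\{p,f/\Lambda\}$.
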